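\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{The halfsphere as an extremal container\\ for random spherical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Sd}{{\mathbb S}^d}
\newcommand{\Se}{{\mathbb S}_e^+}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\D}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{{\mathcal K}}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the spherical convex hull of $n$ independent uniform points in a spherically convex body $K\subset\Sd$. For a halfsphere, B\'ar\'any, Hug, Reitzner and Schneider computed the expected facet number of $K_n$ and showed that the expected facet and vertex numbers stay bounded. We prove that the halfsphere is extremal. Once $n$ exceeds a bound depending only on $d$, it is the unique minimizer, among all $K$, of the expected vertex number and of the expected relative missed volume. The same holds for the expected facet number if $d\le3$ or if $d$ is sufficiently large. For both face numbers, the excess over the minimum is at least a constant times $\ln(1+n\eta)$, where $\eta$ is the relative volume by which $K$ falls short of a halfsphere.
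\end{abstract}

\section{Introduction}\label{sec1}

The expected face numbers of the convex hull of $n$ independent uniform points in a Euclidean convex body grow without bound, in a way that depends on the shape of the body. This has led to extremal problems as well as to asymptotic ones. For every $n$, ellipsoids maximize the expected vertex number \cite{Gro74}, and in the plane triangles minimize it \cite{DL91}. Asymptotic results in favour of the simplex in higher dimensions are found in \cite{BB93}. For general background we refer to \cite[Section 8.2]{SW08}.

The sphere offers a container without Euclidean counterpart. B\'ar\'any, Hug, Reitzner and Schneider \cite{BHRS17} found the expected facet number for a halfsphere, for each $n$, and showed that the expected facet and vertex numbers have finite limits. Kabluchko, Marynych, Temesvari and Th\"ale \cite{KMTT19} identified a Poisson limit and extended the convergence to all face numbers and all moments, and Kabluchko \cite{Kab20} evaluated the expected $f$-vector. For the intersection of two orthogonal halfspheres, Besau, Gusakova, Reitzner, Sch\"utt, Th\"ale and Werner \cite{Bes24} proved that the expected facet number grows like $\ln n$. Nagy and Th\"ale \cite{NT26} studied spindle convex hulls in discs on ${\mathbb S}^2$ that approach a halfsphere at speed $1/n$. These results concern particular containers. An extremal result on the sphere, in which caps are optimal for a mean width functional, is due to Hack and Pivovarov \cite{HP21}.

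The aim of this paper is to show that the values found in \cite{BHRS17} solve an extremal problem. We compare the halfsphere, at the same sample size, with all spherically convex bodies, without conditions on their volume or their boundary. For $n\ge n_0(d)$, the halfsphere has the smallest expected vertex number in every dimension, and the smallest expected facet number in all but finitely many dimensions. Both inequalities come with a stability term. Since $n_0$ does not depend on the body, asymptotic results for fixed containers are of no help: the serious competitors are the bodies at distance of order $1/n$ from a halfsphere. They lead to cells of a Poisson hyperplane process conditioned to contain a convex set, and the main work is to prove sharp inequalities for these cells. Small sample sizes, the intermediate face numbers, and the facet number in finitely many dimensions remain unsettled; see Section~\ref{sec6}.

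\section{Preliminaries}\label{sec2}

Let $d\ge2$. We write $\sigma$ for spherical Lebesgue measure on $\Sd$, $\omega_{d+1}=\sigma(\Sd)$, $B^d$ for the unit ball of $\R^d$ and $\kappa_d$ for its volume. For a unit vector $e\in\R^{d+1}$, let $\Se=\{x\in\Sd:\langle x,e\rangle\ge0\}$. For $u\in\R^d\setminus\{0\}$, let $u^-=\{x\in\R^d:\langle x,u\rangle\le0\}$.

By $\K$ we denote the family of all sets $C\cap\Sd$, where $C\ne\R^{d+1}$ is a closed convex cone with interior points. Every $K\in\K$ lies in a closed halfsphere. Its {\em deficit}
$$\eta=\eta(K):=1-\frac{2\sigma(K)}{\omega_{d+1}}\in[0,1)$$
vanishes only if $K$ is a halfsphere. Let $K_n$ be the spherical convex hull of $n\ge d+1$ independent uniform points in $K$; for $K=\Se$ we write $P_n$. These polytopes are almost surely simplicial, and $f_k$ is the number of $k$-faces. From \cite[Theorem 2.4]{KMTT19} we use that
\begin{equation}\label{2.1}
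\sup_n\E f_0(P_n)^p<\infty\qquad\mbox{for all }p\in{\mathbb N}.
\end{equation}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $G,G_1,\dots,G_d$ be independent with distribution $\gamma$. The standard normal density on $\R$ is $\varphi$, and $Q(t)=\int_t^\infty\varphi$. If $M\subset\R^d$ is nonempty, compact and convex, with support function $h_M$, then
$$W(M):=\E h_M(G)$$
is a multiple of its mean width. Let $\Pi_M$ be a Poisson process on $\{(y,t)\in\R^d\times\R:t>h_M(y)\}$ with intensity measure $\gamma(\D y)\,\D t$, and put
$$Z_M:=\bigcap_{(y,t)\in\Pi_M}\{x\in\R^d:\langle x,y\rangle\le t\}.$$
This is the $M$-cell of a stationary and isotropic Poisson hyperplane process, and it is almost surely a simple polytope. For $M=\{0\}$ we get the zero cell $Z_0$.

For a measurable cone $C\subset\R^d$, let $\Gamma(C)$ be the zonoid with support function $\xi\mapsto\sqrt{2\pi}\,\E[\,|\langle G,\xi\rangle|;\,G\in C]$. If $C$ is a halfspace, then $\Gamma(C)=B^d$. The volume formula for zonoids \cite[Section 5.3]{Sch14} gives
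\begin{equation}\label{2.2}
v(C):=\frac{{\rm vol}\,\Gamma(C)}{\kappa_d}
=\frac{2^d\,\E[\,|\det(G_1,\dots,G_d)|;\ G_1,\dots,G_d\in C]}{\E|\det(G_1,\dots,G_d)|}.
\end{equation}
For $x\in\R^d$ we put
$$g_x(y):=\langle x,y\rangle-h_M(y),\qquad C_x:=\{g_x>0\},\qquad \rho(x):=\sqrt{2\pi}\,\E g_x(G)^+.$$
Then $\Pb(x\in Z_M)=\exp(-\rho(x)/\sqrt{2\pi})$. The Mecke formula \cite[Corollary 3.2.3]{SW08} yields
\begin{align}
\E f_{d-1}(Z_M)&=\E W(Z_M)-W(M),\label{2.3}\\
\E f_0(Z_M)&=V_d\int_{\R^d\setminus M}\exp\left(-\frac{\rho(x)}{\sqrt{2\pi}}\right)v(C_x)\,\D x,\qquad V_d:=\frac{\kappa_d}{(8\pi)^{d/2}}.\label{2.4}
\end{align}
Relation (\ref{2.3}) is \cite[Section 4]{HS20} in our normalization. For (\ref{2.4}), one sums over $d$-tuples of points $(y_i,t_i)$ of $\Pi_M$ and substitutes $t_i=\langle x,y_i\rangle$. The Jacobian is $|\det(y_1,\dots,y_d)|$, and $t_i>h_M(y_i)$ means $y_i\in C_x$. For $M=\{0\}$ we have $\rho(x)=|x|$ and $v(C_x)=1$, which gives the known value
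\begin{equation}\label{2.5}
\E f_0(Z_0)=F_d:=2^{-d}d!\,\kappa_d^2 .
\end{equation}

Except in Section \ref{sec4}, the letters $c,c',c_1,c_2$ denote positive constants that depend only on $d$.

\section{Facet Number}\label{sec3}

\begin{Theorem}\label{T1}
There is an absolute constant $d_0$ with the following property. If $d\le3$ or $d\ge d_0$, then there are $c>0$ and $n_0$, depending only on $d$, such that
\begin{equation}\label{3.1}
\E f_{d-1}(K_n)\ge\frac{2\omega_d}{\omega_{d+1}}\binom nd\int_0^\pi\left(1-\frac\alpha\pi\right)^{n-d}\sin^{d-1}\alpha\,\D\alpha+c\ln\big(1+n\eta(K)\big)
\end{equation}
for all $n\ge n_0$ and all $K\in\K$. In the remaining dimensions, the same is true under the additional assumption $n\eta(K)\notin[c,1/c]$.
\end{Theorem}

By \cite[Theorem 3.1]{BHRS17}, the first term on the right-hand side is $\E f_{d-1}(P_n)$, and it tends to $F_d$. Thus, for $d\le3$ or $d\ge d_0$ and for $n\ge n_0$, that formula gives the minimum of $\E f_{d-1}(K_n)$ over $\K$, and only halfspheres attain it. Since $2f_{d-2}=df_{d-1}$, the same holds for $(d-2)$-faces.

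The order of the stability term is best possible both for bounded $n\eta$ and for $\eta=1/2$. Indeed, if $K\subset\Se$, then $K_n$ is distributed as $P_n$ conditioned on all points falling in $K$. Hence
\begin{equation}\label{3.2}
\E f_k(K_n)\le(1-\eta)^{-n}\,\E f_k(P_n),
\end{equation}
and the excess is $O(n\eta)$ for $n\eta\le1$. For the wedge of \cite{Bes24}, it is of order $\ln n$.

The proof distinguishes between large, moderate and small values of $n\eta$. The first lemma deals with large values. It uses the idea of B\'ar\'any and Larman \cite{BL88} of counting points in caps of measure about $1/n$.

\begin{Lemma}\label{L1}
If $K\in\K$, $\eta=\eta(K)>0$ and $0\le k\le d-1$, then
$$\E f_k(K_n)\ge c_1\ln(n\eta)-c_2.$$
\end{Lemma}

\begin{proof}
Since $f_k(K_n)\ge f_0(K_n)/d$, we may assume that $k=0$. Let $\mu$ be the uniform distribution on $D:=B^{d+1}\cap{\rm pos}\,K$. We generate $K_n$ by the directions of independent points $X_1,\dots,X_n$ with distribution $\mu$.

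Choose a unit vector $e$ such that $\ell:=\langle e,\cdot\rangle$ is nonnegative on $K$ and vanishes at a point of $\partial K$. Let $a:=\max_{\partial K}\ell>0$. Since $\partial K$ is connected, $\ell$ takes on it all values in $[0,a]$. We claim that
\begin{equation}\label{3.3}
\mu(\ell\le a)\ge c\,\eta.
\end{equation}
If $e\notin{\rm int}\,K$, then $\max_K\ell=a$ and $\mu(\ell\le a)=1$. If $a>1/4$, then $\ell\le a$ on $D/4$, which suffices. In the remaining case, the cap $\Sd\cap\{\ell>a\}$ contains $e$ and misses $\partial K$, so it lies in $K$. Hence $\eta\le c'a$, and $D$ contains the set $\{x:|x|\le1/2,\ a/2<\ell(x)\le a\}$, whose volume is at least $ca$. This proves (\ref{3.3}).

Put $a_j:=2^{-j}a$ and $\theta:=3^{-(d+1)}/n$. From $2^{-j}D\subset D$ we get $\mu(\ell\le a_j)\ge2^{-j(d+1)}\mu(\ell\le a)$. Therefore, $\mu(\ell\le a_j)>\theta$ holds for at least $c\ln(n\eta)-c'$ indices $j\ge0$.

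Fix such a $j$. Choose $y\in\partial K$ with $\ell(y)=a_j$ and a linear functional $\ell'\ne0$ that is nonnegative on $K$ and vanishes at $y$. Choose $b>0$ so that
$$A_j:=D\cap\{\ell\le a_j,\ \ell'\le b\}$$
has $\mu(A_j)=\theta$. Since $y\in A_j$, the set $A_j':=\frac34y+\frac14A_j$ is contained in $A_j$. On $A_j'$ we have
$$\tfrac34a_j\le\ell\le a_j,\qquad \ell'\le b/4,\qquad\langle\cdot,y\rangle\ge1/2.$$
Thus the sets $A_j'$ are pairwise disjoint, and $A_j'$ lies in the open halfspace
$$E_j:=\{x:\ell(x)/a_j+\ell'(x)/b<3\langle x,y\rangle\}.$$
Moreover, $E_j\cap D\subset3A_j$, so that $\mu(E_j)\le1/n$. If $X_1\in A_j'$ and no other point lies in $E_j$, then $X_1$ gives a vertex of $K_n$. Each admissible $j$ therefore contributes at least $n\,4^{-(d+1)}\theta\,(1-1/n)^{n-1}\ge c$ to $\E f_0(K_n)$.
\end{proof}

By Lemma \ref{L1} and (\ref{3.2}), the expected number of $k$-faces stays bounded along a sequence of containers and sample sizes $n\to\infty$ if and only if $n\eta$ stays bounded. This is true for all $d$ and $k$. The next lemma describes the possible limits. For halfspheres, it is the dual form of the Poisson limit in \cite{KMTT19}.

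\begin{Lemma}\label{L2}
Let $n\to\infty$ along some sequence.

{\rm(a)} If $K\in\K$ depends on $n$ and $n\eta(K)\to\tau<\infty$, then there is a compact convex set $M$ with $W(M)=\tau$ such that, along a subsequence, $f_k(K_n)\to f_{d-1-k}(Z_M)$ in distribution.

{\rm(b)} We have $\E f_k(P_n)\to\E f_{d-1-k}(Z_0)$. If $x_n\in\Se$ and $n\langle x_n,e\rangle\to0$, then the expected number of $k$-faces of the spherical convex hull of $P_{n-1}$ and $x_n$ tends to $\E f_{d-1-k}(Z_0\cap u^-)$, for any $u\ne0$.
\end{Lemma}

\begin{proof}
We may assume that $K\subset\Se$, where $\R^{d+1}=\R^d\times\R$ and $e=(0,1)$. Suppose that $x\in\Se\setminus K$ has spherical distance $\alpha$ from $\partial\Se$. A great subsphere separating $x$ from $K$ cuts from $\Se$ a wedge of angle at least $\alpha$, hence
\begin{equation}\label{3.4}
\alpha\le\pi\eta .
\end{equation}
For large $n$ it follows that ${\rm pos}\,K=\{(y,t):t\ge h_N(y)\}$ with a compact convex set $N$ satisfying $0\in N\subset\tan(\pi\eta)B^d$. Further,
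$$\eta=2\,\E\int_0^{h_N(G)}\varphi(t)\,\D t=(1+o(1))\sqrt{2/\pi}\;W(N).$$
Put $s_n:=n\sqrt{2/\pi}$. The sets $s_nN$ are bounded, so a subsequence converges to some $M$, and $W(M)=\tau$.

We generate $K_n$ by standard Gaussian vectors $(Y_i,T_i)$ conditioned to lie in ${\rm pos}\,K$. With respect to $\gamma(\D y)\,\D t$, the binomial process $\{(Y_i,s_nT_i)\}$ has the intensity
$$\frac{\varphi(t/s_n)}{(1-\eta)\varphi(0)}\,{\bf 1}\{t\ge s_nh_N(y)\}.$$
This converges boundedly and almost everywhere to ${\bf 1}\{t>h_M(y)\}$. The set $\{0\le t\le R|y|\}$ has finite measure, so the restriction of the process to it converges in total variation to the restriction of $\Pi_M$. This restriction determines $Z\cap RB^d$, where
$$Z:=\bigcap_{i=1}^n\{x:\langle x,Y_i\rangle\le s_nT_i\}.$$
If $Z\subset{\rm int}\,RB^d$, then $Z$ is a dilate of a cross-section of the cone polar to ${\rm pos}\,K_n$, and $f_k(K_n)=f_{d-1-k}(Z)$. Since $Z_M$ is almost surely bounded, (a) follows by letting $R\to\infty$.

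In (b) we have $N=M=\{0\}$. By rotational symmetry we may assume that the point $x_n$ adds a halfspace $\{\langle\cdot,u\rangle\le t_n\}$ with fixed $u$ and with $t_n\to0$. Almost surely $u^\perp$ contains no vertex of $Z_0$, so the face numbers again converge in distribution. They are uniformly integrable by (\ref{2.1}), because $f_k\le f_0^d$ and an additional point adds at most one vertex.
\end{proof}

We can now reduce the comparison on the sphere to two statements on Poisson cells.

\begin{Lemma}\label{L3}
Let $0\le k\le d-1$ and $j=d-1-k$. Suppose that
\begin{enumerate}
\item[\rm(i)] $\E f_j(Z_0\cap u^-)<\E f_j(Z_0)$,
\item[\rm(ii)] $\E f_j(Z_M)>\E f_j(Z_0)$ whenever $M$ has more than one point.
\end{enumerate}
Then there are $c>0$ and $n_0$ such that
$$\E f_k(K_n)\ge\E f_k(P_n)+c\ln(1+n\eta(K))\qquad\mbox{for all }n\ge n_0,\ K\in\K.$$
If only {\rm(i)} is assumed, this holds for $n\eta(K)\notin[c,1/c]$.
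\end{Lemma}

\begin{proof}
Suppose not. Then there is a sequence of pairs $(n,K)$ with $n\to\infty$, $\eta>0$ and $K\subset\Se$, along which $n\eta\to\tau\in[0,\infty]$ and
\begin{equation}\label{3.5}
\limsup\frac{\E f_k(K_n)-\E f_k(P_n)}{\ln(1+n\eta)}\le0 .
\end{equation}
For the last assertion of the lemma, only $\tau=0$ and $\tau=\infty$ can occur.

If $\tau=\infty$, then (\ref{3.5}) contradicts Lemma \ref{L1}, since $\E f_k(P_n)$ is bounded.

If $0<\tau<\infty$, the set $M$ of Lemma \ref{L2} is not a point. Along a subsequence, Fatou's lemma and (ii) give
$$\liminf\E f_k(K_n)\ge\E f_j(Z_M)>\E f_j(Z_0)=\lim\E f_k(P_n),$$
again a contradiction.

Let $\tau=0$. Let $X_1,\dots,X_n$ be the points generating $P_n$, and put $b_n:=\E[f_k(P_n)\mid X_1\notin K]$. By (\ref{3.4}) and Lemma \ref{L2}(b), we have $b_n\to\E f_j(Z_0\cap u^-)$. A union bound gives
$$(1-\eta)^n\,\E f_k(K_n)=\E[f_k(P_n);\ X_1,\dots,X_n\in K]\ge\E f_k(P_n)-n\eta\,b_n.$$
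The right-hand side is eventually positive, and $(1-\eta)^{-n}\ge1+n\eta$. Therefore,
$$\E f_k(K_n)-\E f_k(P_n)\ge n\eta\,\big(\E f_k(P_n)-(1+n\eta)b_n\big).$$
By (i), the bracket has a positive limit, which contradicts (\ref{3.5}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Almost surely, $f_1(K_n)=f_0(K_n)$ for $d=2$, and $f_2(K_n)=2f_0(K_n)-4$ for $d=3$. These two cases therefore follow from Theorem \ref{T2} below. It remains to verify, for $j=0$, condition (i) of Lemma \ref{L3} for all $d$ and condition (ii) for $d\ge d_0$.

The vertices of $Z_0\cap u^-$ are the vertices of $Z_0$ in $u^-$ together with those of $Z_0\cap u^\perp$, and the latter polytope is a zero cell in dimension $d-1$. By (\ref{2.5}),
$$\E f_0(Z_0\cap u^-)=\tfrac12F_d+F_{d-1}.$$
The numbers $r_d:=\kappa_d/\kappa_{d-1}=\int_0^\pi\sin^d\alpha\,\D\alpha$ decrease and satisfy $r_dr_{d+1}=2\pi/(d+1)$. Hence
$$\frac{F_d}{F_{d-1}}=\frac d2\,r_d^2\ge\frac{\pi d}{d+1}>2,$$
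which proves (i).

For (ii), we transform (\ref{2.4}) by a barycentre map and estimate its Jacobian. This strategy is modelled on the barycentre method of Besson, Courtois and Gallot \cite{BCG95}. Let
$$\psi(x):=2\,\E[g_x(G)^+G].$$
This is the gradient of the convex function $x\mapsto\E(g_x(G)^+)^2$, which grows quadratically. Therefore $\psi$ maps $\R^d$ onto $\R^d$. It vanishes on $M$. For $x\notin M$, the concave function $g_x$ takes a positive value, so $\gamma(g_x=0)=0$. Thus $\psi$ and $\rho$ are of class $C^1$ on $\R^d\setminus M$, with
$$D\psi(x)=S:=2\,\E[G\otimes G;\,G\in C_x],\qquad\nabla\rho(x)=m:=\sqrt{2\pi}\,\E[G;\,G\in C_x].$$
The matrix $S$ is positive definite. By Lemma \ref{L4}(a), proved in the next section, $|\psi(x)|\ge\rho(x)>0$ for $x\notin M$. If a convex function has the same gradient at two points, its gradient is constant between them. It follows that $\psi$ is a diffeomorphism from $\R^d\setminus M$ onto $\R^d\setminus\{0\}$.

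For a unit vector $\xi$ and $r>0$, let $x=\psi^{-1}(r\xi)$ and $\rho_\xi(r):=\rho(x)$. Then $\rho_\xi(r)\le r$, so $\rho_\xi(r)\to0$ for $r\to0$. For $r\to\infty$ we have $|x|\to\infty$ and hence $\rho_\xi(r)\to\infty$. Moreover, $\rho_\xi'(r)=\langle S^{-1}m,\xi\rangle$. For $d\ge d_0$, Lemma \ref{L4}(b) with $g=g_x$ says that
\begin{equation}\label{3.6}
\frac{v(C_x)}{\det S}\,r^{d-1}\ge\rho_\xi(r)^{d-1}\,|\rho_\xi'(r)|,
\end{equation}
with strict inequality unless $C_x$ is a halfspace.

Let $z_1\ne z_2$ be points of $M$. The cone $C_x$ lies in both halfspaces $\{\langle x-z_i,\cdot\rangle>0\}$, so (\ref{3.6}) is strict for all $x\notin M$ off the line through $z_1$ and $z_2$. Now (\ref{2.4}) and polar coordinates give
\begin{align*}
\E f_0(Z_M)&=V_d\int_{{\mathbb S}^{d-1}}\int_0^\infty\exp\left(-\frac{\rho_\xi(r)}{\sqrt{2\pi}}\right)\frac{v(C_x)}{\det S}\,r^{d-1}\,\D r\,\D\xi\\
&>V_d\int_{{\mathbb S}^{d-1}}\int_0^\infty\exp\left(-\frac{t}{\sqrt{2\pi}}\right)t^{d-1}\,\D t\,\D\xi=\E f_0(Z_0).
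\end{align*}
This is (ii).
\end{proof}

\section{An Inequality for Convex Cones}\label{sec4}

Let $g:\R^d\to\R$ be concave and positively homogeneous of degree one, and suppose that $C:=\{g>0\}$ is not empty. We write $\E[\,\cdot\,;C]$ for $\E[\,\cdot\,;G\in C]$ and put
$$\rho:=\sqrt{2\pi}\,\E[g(G);C],\qquad\psi:=2\,\E[g(G)G;C],\qquad\beta:=|\psi|/\rho,$$
$$m:=\sqrt{2\pi}\,\E[G;C],\qquad S:=2\,\E[G\otimes G;C].$$

\begin{Lemma}\label{L4}
{\rm(a)} We have $\beta\ge1$.

{\rm(b)} There is an absolute constant $d_0$ such that, for $d\ge d_0$,
\begin{equation}\label{4.1}
\frac{v(C)}{\det S}\ge\beta^{1-d}\left|\left\langle S^{-1}m,\frac{\psi}{|\psi|}\right\rangle\right|,
\end{equation}
with strict inequality unless $C$ is a halfspace.
\end{Lemma}

In this section all constants, including those implied by $O(\cdot)$, are absolute. We use Gaussian concentration and the Gaussian isoperimetric inequality \cite{Led01}, and the following facts on log-concave measures; for background see \cite{BGVV14}.

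\begin{enumerate}
\item[(F1)] If $X$ is a log-concave random vector and $f\ge0$ is concave on its support, then $\E f(X)^2\le2(\E f(X))^2$. (By Pr\'ekopa's theorem, $f(X)$ has a log-concave tail function, and for such variables the inequality is classical \cite[Chapter 4]{BP75}.)
\item[(F2)] A probability measure with a log-concave density with respect to $\gamma$ has covariance matrix at most the identity $I$ (Brascamp and Lieb \cite{BL76}).
\item[(F3)] Every log-concave random vector $X$ satisfies $\E|X|\ge c\,(\E|X|^2)^{1/2}$ (Borell's lemma). For isotropic log-concave vectors in $\R^k$, the ratio $|X|/\sqrt k$ tends to $1$ in probability as $k\to\infty$, uniformly in $X$ (Klartag \cite{Kla07}).
\end{enumerate}

\begin{proof}
Let $z$ maximize $g$ on the unit sphere. We may assume that $g(z)=1$. For $y\in z^\perp$ we have $g(z+ty)\le\sqrt{1+t^2|y|^2}$, so concavity gives $g(z+y)\le1$. Thus $g\le\langle z,\cdot\rangle$.

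For $0\le u<1$, let $h_u$ be the gauge function of the convex set $\{y\in z^\perp:g(z+y)>u\}$, and let $h:=h_0$. Then
$$C=\{tz+y:t>h(y)\},\qquad g(tz+y)^+=t\int_0^1{\bf 1}\{h_u(y)<t\}\,\D u,$$
and by concavity
\begin{equation}\label{4.2}
h\le h_u\le\frac{h}{1-u}.
\end{equation}
Write $G=Tz+Y$ with $Y\in z^\perp$. Let $U$ be uniform in $(0,1)$ and independent of $G$, and put $H:=h_U(Y)$. Inside expectations, $h$ stands for $h(Y)$.

Let $\nu$ be the probability measure whose density with respect to $\gamma$ is proportional to $g^+$, and let $b$ be its barycentre. Then $\beta=\sqrt{2/\pi}\,|b|$. Integrating first over $T$, we obtain
$$\langle b,z\rangle=\frac{\E[H\varphi(H)+Q(H)]}{\E\varphi(H)}.$$
Hence
\begin{equation}\label{4.3}
\beta-1\ge\sqrt{\frac2\pi}\,\langle b,z\rangle-1=\frac{\E[\varphi(H)\Lambda(H)]}{\E\varphi(H)},\qquad
\Lambda(t):=\sqrt{\frac2\pi}\left(t+\frac{Q(t)}{\varphi(t)}\right)-1.
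\end{equation}
We have $\Lambda(0)=0$ and $\Lambda'(t)=\sqrt{2/\pi}\,tQ(t)/\varphi(t)$. So $\Lambda$ is increasing on $[0,\infty)$, and $\Lambda(t)=t^2/2+O(t^3)$ near $0$. This proves (a).

For (b), let $s:=(\E h^2)^{1/2}$. This number vanishes exactly if $C$ is a halfspace. Let $L$ be the Lipschitz constant of $h$. Since $h$ is sublinear, there is a unit vector $w\in z^\perp$ with $h\ge L\langle\cdot,w\rangle^+$. In particular, $L\le\sqrt{2\pi}\,\E h$, and Gaussian concentration yields
\begin{equation}\label{4.4}
\E h\le s\le(\E h^4)^{1/4}=O(\E h).
\end{equation}
We distinguish two cases, according to a small absolute constant $s_0>0$ that is fixed at the end of the first case.

\medskip
\noindent{\em Case 1: $s\le s_0$.} We expand all quantities to second order in $s$.

From $\varphi(H)/\varphi(0)\ge(1-H^2)^+$ and (\ref{4.2}) we get, by integration over $U$,
$$\E[\varphi(H)/\varphi(0)\mid Y]\ge(1-2h)^+.$$
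Since $\Lambda(H)\ge\Lambda(h)$, relations (\ref{4.3}) and (\ref{4.4}) give
\begin{equation}\label{4.5}
\beta\ge1+\E[\Lambda(h)(1-2h)^+]\ge1+\frac{s^2}2-O(s^3).
\end{equation}

Let $N:=\{tz+y:0<t\le h(y)\}$, so that $C\cup N$ is a halfspace, and let $\eps:=2\gamma(N)$. Then $\eps=\sqrt{2/\pi}\,\E h+O(s^3)$. For small $s_0$ it follows that
\begin{equation}\label{4.6}
cs\le\eps\le s.
\end{equation}
We have $\Gamma(C)+\Gamma(N)=B^d$. Let $p$ be the support function of $\Gamma(N)$. Since $N$ is a cone, the mean value of $p$ over the unit sphere is $\eps$. For a unit vector $\xi$, the bound $\sqrt{2\pi}\,\varphi\le1$ gives
$$p(\xi)\le\E\int_0^h\big(t+|\langle Y,\xi\rangle|\big)\,\D t\le R:=s+\frac{s^2}2.$$
If $a\ge0$ and $a^2+2ap(\xi)+R^2\le1$, then $a\xi+\Gamma(N)\subset B^d$, and hence $a\xi\in\Gamma(C)$. The radial function of $\Gamma(C)$ is therefore at least $\sqrt{1-R^2+p^2}-p$, which is a positive convex function of $p$. Two applications of Jensen's inequality yield
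$$v(C)^{1/d}\ge\sqrt{1-R^2+\eps^2}-\eps\ge1-\eps-\frac{s^2-\eps^2}2-O(s^3).$$
On the other hand, ${\rm tr}\,S=2d\gamma(C)=d(1-\eps)$, so $\det S\le(1-\eps)^d$. Thus
\begin{equation}\label{4.7}
\ln\frac{v(C)}{\det S}\ge-d\left(\frac{s^2-\eps^2}2+O(s^3)\right).
\end{equation}

Write $S=I-S'$ and $m=z-m'$, where $S'$ and $m'$ are defined like $S$ and $m$, with $N$ in place of $C$. Then $|m'|\le R$ and $\langle m',z\rangle\ge0$. Integrating over $T$ as before and using (\ref{4.4}), we find for unit vectors $\xi$ that
\begin{align*}
\langle S'\xi,\xi\rangle&=O\big(\E[h^3+h\langle Y,\xi\rangle^2]\big)=O(s),\\
|\langle S'z,\xi\rangle|&=O\big(\E[h^3+h^2|\langle Y,\xi\rangle|]\big)=O(s^2).
\end{align*}
Hence $S^{-1}m=z+S^{-1}(S'z-m')$ differs from $z-m'$ by a vector of norm $O(s^2)$, and
\begin{equation}\label{4.8}
|S^{-1}m|\le1+O(s^2).
\end{equation}
By (\ref{4.5}), (\ref{4.7}) and (\ref{4.8}),
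$$\ln\left(\frac{v(C)}{\det S}\,\frac{\beta^{d-1}}{|S^{-1}m|}\right)\ge\frac d2\,\eps^2-O(ds^3)-O(s^2).$$
In view of (\ref{4.6}), we can fix $s_0$ so small that the right-hand side is at least $c'ds^2-O(s^2)$. For large $d$ this proves (\ref{4.1}), with strict inequality if $s>0$.

\medskip
\noindent{\em Case 2: $s>s_0$.} We show first that
\begin{equation}\label{4.9}
\beta\ge1+c.
\end{equation}

Suppose that $L\le10$, and put $\delta:=s_0/2$. By (\ref{4.4}) and the Paley--Zygmund inequality, $q:=\Pb(h<\delta)\le1-c$. The set $\{h<2\delta\}$ contains the parallel set of $\{h<\delta\}$ at distance $\delta/10$. The Gaussian isoperimetric inequality therefore gives $\Pb(\delta\le h<2\delta)\ge c'q$. By (\ref{4.2}), applied on the event $U\le1/2$,
$$\Pb(\delta\le H<4\delta)\ge\frac{c'q}2\ge\frac{c'}2\,\Pb(H<\delta).$$
Consequently, $\E[\varphi(H);H\ge\delta]$ is at least a constant multiple of $\E\varphi(H)$. Since $\Lambda$ is increasing, (\ref{4.3}) gives (\ref{4.9}).

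Suppose now that $L>10$. As $\pi/2<1.6$, it suffices to exclude $|b|^2\le1.6$. Assume this inequality. By (\ref{4.3}) we have $\langle b,z\rangle\ge\sqrt{\pi/2}$, so that $|\langle b,w\rangle|<0.172$ and $\langle b,z\rangle<1.27$. The linear functional $\langle\cdot,z\rangle/L-\langle\cdot,w\rangle$ is positive on $C$, and its mean under $\nu$ is less than $0.3$. By (F1), so is its standard deviation. By (F2), the standard deviation of $\langle\cdot,w\rangle$ under $\nu$ is then less than $0.4$. The homogeneity of $g$ gives $\int|x|^2\,\nu(\D x)=d+1$. Using (F2) once more, we get
$$|b|^2=1+{\rm tr}\,(I-{\rm Cov}\,\nu)\ge1+(1-0.16)>1.6,$$
a contradiction. This proves (\ref{4.9}).

Next, Bessel's inequality for the linear functions in $L^2(C,2\gamma)$ yields
$$\langle S^{-1}\psi,\psi\rangle\le2\,\E[g(G)^2;C],\qquad\langle S^{-1}m,m\rangle\le\pi\gamma(C).$$
By (F1), the product of the right-hand sides is at most $2\rho^2$. Hence $|\langle S^{-1}m,\psi\rangle|\le\sqrt2\,\rho$, and the right-hand side of (\ref{4.1}) is at most
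\begin{equation}\label{4.10}
\sqrt2\,\beta^{-d}\le\sqrt2\,(1+c)^{-d}.
\end{equation}

It remains to bound the left-hand side. Let $X$ have distribution $\gamma(\,\cdot\mid C)$, and put $\Sigma:=\E X\otimes X=S/(2\gamma(C))$. Since $C$ is a cone, ${\rm tr}\,\Sigma=d$, and so $\det\Sigma\le1$. The vector $X':=\Sigma^{-1/2}X$ is log-concave and satisfies $\E X'\otimes X'=I$.

Let $P$ be an orthogonal projection of rank $k$. Its range contains a $(k-1)$-dimensional subspace orthogonal to $\E X'$, and the projection of $X'$ to this subspace is isotropic. By (F3), there is an absolute sequence of numbers $a_k\in(0,1]$ with $a_k\to1$ such that $\E|PX'|\ge a_k\sqrt k$.

The absolute value of a determinant is the product of the distances of its columns from the span of the preceding columns. For independent copies of $X'$, successive conditioning thus gives
$$\E|\det(X_1',\dots,X_d')|\ge a_1\cdots a_d\sqrt{d!}\ge a_1\cdots a_d\;\E|\det(G_1,\dots,G_d)|.$$
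By (\ref{2.2}),
$$v(C)\ge a_1\cdots a_d\,(2\gamma(C))^d\sqrt{\det\Sigma}\ge a_1\cdots a_d\,\det S.$$
Since $(a_1\cdots a_d)^{1/d}\to1$, the product $a_1\cdots a_d$ exceeds the bound (\ref{4.10}) for all large $d$. This completes the proof.
\end{proof}

\section{Volume and Vertex Number}\label{sec5}

For the quantities of \cite[Theorem 7.1]{BHRS17}, no dimension has to be excluded.

\begin{Theorem}\label{T2}
For each $d\ge2$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all $K\in\K$,
\begin{equation}\label{5.1}
\E f_0(K_n)\ge\E f_0(P_n)+c\ln\big(1+n\eta(K)\big)
\end{equation}
and
\begin{equation}\label{5.2}
\frac{\E\sigma(K\setminus K_n)}{\sigma(K)}\ge\frac{\E\sigma(\Se\setminus P_n)}{\sigma(\Se)}+c\,\frac{\ln\big(1+n\eta(K)\big)}{n+1}.
\end{equation}
\end{Theorem}

\begin{proof}
By Efron's identity \cite{Efr65}, the left-hand side of (\ref{5.2}) is equal to $\E f_0(K_{n+1})/(n+1)$. So it suffices to prove (\ref{5.1}), and for this we verify the conditions of Lemma \ref{L3} with $j=d-1$. Note that $\E W(Z_0)=\E f_{d-1}(Z_0)$ is finite, by (\ref{2.1}) and Lemma \ref{L2}.

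We begin with (ii). The process $\Pi_M$ can be realized as the image of $\Pi_{\{0\}}$ under the map $(y,t)\mapsto(y,t+h_M(y))$. With this coupling,
$$Z_M\supset M+Z_0 .$$
Let $M$ have more than one point. If equality holds for some realization, then $M$ is a summand of a polytope and hence a polytope. Fix an edge of $M$. The sum $M+Z_0$ has a facet parallel to this edge, whereas $Z_M$ almost surely has none. Thus the inclusion is almost surely strict. Since $W$ is Minkowski additive and strictly increasing, (\ref{2.3}) gives
$$\E f_{d-1}(Z_M)=\E W(Z_M)-W(M)>\E W(Z_0)=\E f_{d-1}(Z_0).$$

We turn to (i). One facet of $Z_0\cap u^-$ lies in $u^\perp$. Counting the others by the Mecke formula, as in (\ref{2.3}), we obtain
$$\E f_{d-1}(Z_0\cap u^-)=1+\E W(Z_0\cap u^-).$$
We must therefore show that
$$\Delta:=\E W(Z_0)-\E W(Z_0\cap u^-)>1.$$
By isotropy, $\Delta$ does not depend on $u$.

Almost every $w\in\R^d$ lies in the interior of the normal cone of $Z_0$ at a vertex. Then
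$$w=\sum_{(y,t)\in\Pi_{\{0\}}}\lambda_{(y,t)}(w)\,y,$$
where the $d$ coefficients belonging to the facets at this vertex are positive and all others are zero. The coefficient $\lambda_{(y,t)}(w)$ is the derivative of $h_{Z_0}(w)$ with respect to the parameter $t$ of the point $(y,t)$. Since $d\ge2$, the triangle inequality is strict:
$$|w|<\sum\lambda_{(y,t)}(w)\,|y|.$$
We integrate over $w$ with respect to $\gamma$, take expectations and apply the Mecke formula. Writing $Z(y,t):=Z_0\cap\{\langle\cdot,y\rangle\le t\}$, we get
$$\E|G|<\int|y|\;\E\!\int\!\int_0^\infty\frac{\partial}{\partial t}h_{Z(y,t)}(w)\,\D t\,\gamma(\D w)\,\gamma(\D y).$$
The function $t\mapsto h_{Z(y,t)}(w)$ is continuous and piecewise linear, so the innermost integral is $h_{Z_0}(w)-h_{Z_0\cap y^-}(w)$. The right-hand side is therefore $\Delta\,\E|G|$, and $\Delta>1$ follows.
\end{proof}

For $d\le3$, every face number of a simplicial polytope is an increasing affine function of the vertex number. In these dimensions, the halfsphere thus minimizes the whole expected $f$-vector for $n\ge n_0$.

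\section{Concluding Remarks}\label{sec6}

We conjecture that
\begin{equation}\label{6.1}
\E f_k(K_n)\ge\E f_k(P_n)\qquad\mbox{for all }d\ge2,\ 0\le k\le d-1,\ n\ge d+2,\ K\in\K,
\end{equation}
with equality only for halfspheres. Our results fall short of this in three respects.

First, they require $n\ge n_0(d)$, and the compactness argument of Lemma \ref{L3} gives no value for $n_0$. The smallest case of (\ref{6.1}) is a spherical version of Sylvester's four-point problem. It asks whether the probability that four uniform points in a convex domain of ${\mathbb S}^2$ span a triangle is at most $24/\pi^2-2$, the value for the halfsphere.

Second, for $4\le d<d_0$ the facet inequality is not proved when $n\eta(K)$ lies between two constants. We have not computed $d_0$. The restriction enters only through Lemma \ref{L4}(b), and a proof of that inequality in these dimensions would remove it.

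Third, for $1\le k\le d-3$ we have only the bound of Lemma \ref{L1}. By Lemma \ref{L3}, inequality (\ref{6.1}) for large $n$ would follow from the two statements (i) and (ii) on the intermediate face numbers of Poisson cells.

\end{document}
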